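\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\tvt}{\tilde\vartheta}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Div}{\mathrm{div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\D}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Nu}{\mathrm{Nu}}
\newcommand{\Ra}{\mathrm{Ra}}
\newcommand{\Pra}{\mathrm{Pr}}

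\title{Upper bounds on the heat flux in compressible Rayleigh--B\'enard convection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the long-time average of the heat flux through a layer of compressible fluid heated from below. Inserting boundary layer profiles in the ballistic energy inequality, we extend the bound $\Nu\lesssim\Ra^{1/2}$ of Howard and of Doering and Constantin to the complete Navier--Stokes--Fourier system. For a class of equations of state admitting global weak solutions, the bound holds for all these solutions, with no hypothesis on the density or the temperature. Under bounds on the density near the hot plate, which are automatic for a non-radiating gas with a hard-sphere pressure, it is also uniform in the Mach number.
\end{abstract}

\section{Introduction}
\label{I}

A compressible, viscous and heat conducting fluid fills the layer
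\[
\Omega=\mathbb{T}^2\times(0,1),\qquad \mathbb{T}^2=(\mathbb{R}/\Gamma\mathbb{Z})^2,\quad \Gamma\ge1 .
\]
We write $x=(y,z)$ and denote by $w$ the vertical component of the \emph{velocity} $\vu$. Together with the \emph{density} $\vr$ and the absolute \emph{temperature} $\vt$, the velocity solves the \emph{Navier--Stokes--Fourier system}
\begin{equation}\label{i1}
\begin{aligned}
\partial_t\vr+\Div(\vr\vu)&=0,\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\Grad p&=\Div\bS-g\vr\,\mathbf e_3,\\
\partial_t(\vr e)+\Div(\vr e\vu)+\Div\vq&=\bS:\Grad\vu-p\,\Div\vu ,
\end{aligned}
\end{equation}
where $g>0$. The pressure $p$, the internal energy $e$ and the entropy $s$ are linked by Gibbs' equation $\vt Ds=De+pD(1/\vr)$. The \emph{viscous stress} and the \emph{heat flux} are
\begin{equation}\label{i2}
\bS=\nu\Big[\mu(\vt)\Big(\Grad\vu+\Grad^t\vu-\frac23\Div\vu\,\mathbb I\Big)+\eta(\vt)\Div\vu\,\mathbb I\Big],
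\qquad \vq=-\lambda\kappa(\vt)\Grad\vt .
\end{equation}
The plates are at rest and the lower one is hotter:
\begin{equation}\label{i3}
\vu|_{\partial\Omega}=0,\qquad \vt|_{z=0}=\vt_B,\qquad \vt|_{z=1}=\vt_U,\qquad \ep\equiv\vt_B-\vt_U>0 .
\end{equation}
The constants $\vt_B,\vt_U$ belong to a fixed interval $[\underline\vt,\overline\vt]$, with $0<\underline\vt<1<\overline\vt$. Velocities are measured in units of a reference speed of sound. The parameters $\nu,\lambda>0$ determine the \emph{Rayleigh} and \emph{Prandtl numbers}
\[
\Ra=\frac{g\ep}{\nu\lambda},\qquad \Pra=\frac{\nu}{\lambda}.
\]
The \emph{Nusselt number} $\Nu$ is the mean heat flux divided by the flux due to conduction alone. We ask how fast it can grow with $\Ra$.

In the Oberbeck--Boussinesq approximation, the classical answer is $\Nu\lesssim1+\Ra^{1/2}$. It was found by Howard \cite{How} under statistical hypotheses, and proved by Doering and Constantin \cite{DC} by the background method, which goes back to Hopf \cite{Hop}. Better bounds are known at large Prandtl number, see Choffrut, Nobili and Otto \cite{CNO} and the survey \cite{Nob}. The work closest to the present one is that of Alboussi\`ere, Ricard and Labrosse \cite{ARL}. They obtain the exponent $1/2$ for an anelastic liquid by applying the background method to the entropy balance. In their model the density is a prescribed function of height and there is no sound.

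For the complete system, the known results include the existence of global weak solutions (Chaudhuri and Feireisl \cite{CF}), a bounded absorbing set (Feireisl and \'Swierczewska-Gwiazda \cite{FSG}), stability under weak forcing (Feireisl, Lu and Sun \cite{FLS}), and the Oberbeck--Boussinesq limit (Bella, Feireisl and Oschmann \cite{BFO}). We know of no estimate of $\Nu$ in terms of $\Ra$ for \eqref{i1}.

The Boussinesq argument rests on incompressibility and on separate balances for the kinetic energy and the temperature variance. Weak solutions of \eqref{i1} have neither, and even their heat flux through a plate has no immediate meaning. We use instead the \emph{ballistic energy}
\[
\int_\Omega\Big(\frac12\vr|\vu|^2+\vr e-\tvt\vr s\Big)\dx
\]
of \cite{CF}. The key observation of that paper is that the boundary heat flux cancels from its balance for \emph{every} positive function $\tvt$ with the right boundary values. In \cite{CF}, a harmonic $\tvt$ yields {\it a priori} bounds. Here $\tvt$ plays the part of the background profile, and the problem reduces to estimating the entropy flux in a thin layer above the hot plate. Part of this flux is carried by density fluctuations and has no Boussinesq counterpart. At low Mach number we control it by a pressure estimate localized to the scale of the layer.

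The results are as follows.
\begin{itemize}
\item {\bf Bound on the heat flux.} If the entropy per unit volume stays bounded as $\vr\to\infty$, then every global weak solution satisfies $\Nu\le C\big(1+(\Ra/g\ep)^{1/2}\big)$. The constant is independent of $\Pra$, of $\Gamma$ and of the total mass. For the other equations of state in \cite{CF} the exponent is the same, with a constant that also involves $\Pra$, $\ep$ and the mean load on the lower plate.
\item {\bf Uniformity in the Mach number.} Suppose the density is bounded near the hot plate, and also bounded below if radiation is present. If $g$ and $\ep$ are comparable and $\Pra\gtrsim1$, then $\Nu\le C(1+\Ra^{1/2})$ with $C$ independent of $\ep$.
\item {\bf Optimality.} The first bound is attained, up to a constant, by steady flows of pure radiation.
\end{itemize}
Some cases are not settled. We do not treat the perfect gas without a density bound, and we do not prove optimality at a fixed positive mass. The number $\Ra$ is formed with the full temperature difference, not its superadiabatic part. For $g\ll\ep$ the second bound involves $\ep^2/(\nu\lambda)$ in place of $\Ra$.

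Section \ref{W} contains the hypotheses and the definition of $\Nu$. The three results are proved in Sections \ref{B}, \ref{M} and \ref{O}, respectively.

\section{Weak formulation}
\label{W}

\subsection{Constitutive relations}

With $Z=\vr\vt^{-3/2}$ and $a\ge0$, let
\begin{equation}\label{w1}
\begin{gathered}
p=\vt^{\frac52}P(Z)+\frac a3\vt^4+p_c(\vr),\qquad
\vr s=\vr\,\mathcal S(Z)+\frac{4a}3\vt^3,\\
\vr e=\frac32\vt^{\frac52}P(Z)+a\vt^4+\vr\int_0^\vr\frac{p_c(r)}{r^2}\,\D r .
\end{gathered}
\end{equation}
Here $P\in C^1[0,\infty)$, $P(0)=0$, $P'>0$ on $[0,\infty)$, and
\begin{equation}\label{w2}
0<\frac53P(Z)-P'(Z)Z\le cZ,\qquad \mathcal S'(Z)=-\frac32\,\frac{\frac53P(Z)-P'(Z)Z}{Z^2}\qquad\mbox{for } Z>0 .
\end{equation}
The term $p_c$ is either zero or a \emph{hard-sphere pressure}, cf.\ Feireisl and Kwon \cite{FK}. In the latter case it is continuous and non-decreasing on $[0,\overline\vr)$, vanishes near $0$ and tends to infinity at $\overline\vr$, and solutions satisfy $\vr<\overline\vr$ by definition. The perfect gas corresponds to $P(Z)=Z$, $a=0$, $p_c=0$.

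The transport coefficients are of class $C^1$ and satisfy, for some $\beta\ge6$,
\begin{equation}\label{w3}
\underline\mu(1+\vt)\le\mu\le\overline\mu(1+\vt),\qquad 0\le\eta\le\overline\eta(1+\vt),\qquad
\underline\kappa(1+\vt^\beta)\le\kappa\le\overline\kappa(1+\vt^\beta),
\end{equation}
with $\underline\mu,\underline\kappa>0$. Hypotheses \eqref{w1}--\eqref{w3} are in force throughout. Two further conditions will be invoked when needed. The first describes the gases considered in \cite{CF}:
\begin{equation}\label{w4}
p_c=0,\qquad a>0,\qquad \lim_{Z\to\infty}\frac{P(Z)}{Z^{5/3}}=p_\infty>0,\qquad \lim_{Z\to\infty}\mathcal S(Z)=0 .
\end{equation}
The second says that compression does not create an unbounded entropy density:
\begin{equation}\label{w5}
\sup_{Z>0}Z|\mathcal S(Z)|<\infty .
\end{equation}
They are compatible. In an example familiar from the work of Feireisl, one fixes any $Z_0>0$ and takes
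\[
P=Z,\quad \mathcal S=1-\log\frac Z{Z_0}\quad(Z\le Z_0),\qquad
P=\frac35Z_0^{-\frac23}Z^{\frac53}+\frac25Z_0,\quad \mathcal S=\frac{Z_0}Z\quad(Z\ge Z_0).
\]
Apart from radiation, this gas is perfect outside the degenerate region $Z>Z_0$.

A constant is called \emph{structural} if it depends only on $P,\mathcal S,a,\mu,\eta,\kappa,\underline\vt,\overline\vt$, and on the density bounds when these are assumed. The symbol $\lesssim$ stands for an inequality up to a structural constant. Such constants do not depend on $\nu,\lambda,g,\ep,\Gamma$, the total mass, or the solution.

It is convenient to measure the temperature by
\[
\Theta=\int_{\vt_B}^{\vt}\frac{\sqrt{\kappa(\tau)}}{\tau}\,\D\tau .
\]
As $\sqrt{\kappa(\tau)}\gtrsim1+\tau^3$, we have
\begin{equation}\label{w6}
\Big|\log\frac\vt{\vt_B}\Big|+|\vt-\vt_B|+|\vt^3-\vt_B^3|\lesssim|\Theta|,\qquad
|\vt^4-\vt_B^4|\lesssim|\Theta|+\Theta^2 .
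\end{equation}
Moreover, $\sqrt{\kappa(\vt)}\lesssim1+|\Theta|$ and $|\bS|\lesssim\nu(1+|\Theta|)|\Grad\vu|$. The entropy production rate and the vertical entropy flux are
\[
\sigma=\frac{\bS:\Grad\vu}{\vt}+\lambda|\Grad\Theta|^2,\qquad J=\vr sw+\frac{q_3}{\vt}.
\]

\subsection{Weak solutions}

\begin{Definition}[Global weak solution]\label{D1}
A triple $(\vr,\vt,\vu)$ with $\vr\ge0$ and $\vt>0$ a.e.\ is a \emph{global weak solution} of \eqref{i1}--\eqref{i3} if it has the following properties for every $T>0$.
\begin{itemize}
\item {\bf Integrability.} $\vu\in L^2(0,T;W_0^{1,2}(\Omega))$, $\Theta\in L^2(0,T;W^{1,2}(\Omega))$, and \eqref{i3} holds in the sense of traces. The functions $p$, $\sigma$, $\vr s\vu$ belong to $L^1((0,T)\times\Omega)$, and
\begin{equation}\label{w7}
\operatorname*{ess\,sup}_{t>0}\int_\Omega\big(\vr+\vr|\vu|^2+\vr e+|\vr s|\big)\dx<\infty .
\end{equation}
\item {\bf Mass.} For each $\xi\in C^1(\overline\Omega)$, the function $t\mapsto\int_\Omega\vr\xi\dx$ is absolutely continuous, with derivative $\int_\Omega\vr\vu\cdot\Grad\xi\dx$.
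\item {\bf Momentum.} For each $\bfphi\in C^1_c((0,T)\times\Omega;\mathbb R^3)$,
\begin{equation}\label{w8}
\int_0^T\!\!\int_\Omega\Big[\vr\vu\cdot\partial_t\bfphi+(\vr\vu\otimes\vu-\bS):\Grad\bfphi+p\,\Div\bfphi-g\vr\varphi_3\Big]\dx\dt=0 .
\end{equation}
\item {\bf Entropy.} $\partial_t(\vr s)+\Div(\vr s\vu+\vq/\vt)\ge\sigma$ in the sense of distributions.
\item {\bf Ballistic energy.} For each $\tvt=\tvt(z)\in C^1[0,1]$ with $\tvt>0$, $\tvt(0)=\vt_B$, $\tvt(1)=\vt_U$, and for a.a.\ $\tau>0$,
\begin{equation}\label{w9}
\Big[\int_\Omega\Big(\frac12\vr|\vu|^2+\vr e-\tvt\vr s\Big)\dx\Big]_{t=0}^{t=\tau}+\int_0^\tau\!\!\int_\Omega\tvt\sigma\dx\dt
\le-\int_0^\tau\!\!\int_\Omega\big(g\vr w+J\tvt'\big)\dx\dt ,
\end{equation}
where the value at $t=0$ is finite and given by the initial data.
\end{itemize}
\end{Definition}

Classical solutions obeying \eqref{w7} belong to this class. If \eqref{w4} holds, $\beta>6$ and $\mu'$ is bounded, weak solutions exist for all times for any initial data with $\vr_0>0$, $\vt_0>0$ and finite energy \cite[Section 4]{CF}. The layer geometry is treated in \cite{FSG}, where the energy of every such solution is shown to stay bounded. Thus \eqref{w7} is no restriction in that case. We use \eqref{w7} only qualitatively, and the size of the supremum never enters the estimates.

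\subsection{Nusselt number}

For $T>0$ put
\[
\av{f}=\frac1{T\Gamma^2}\int_0^T\!\!\int_\Omega f\dx\dt .
\]
By $o(1)$ we mean a quantity that tends to zero as $T\to\infty$, the solution and all parameters being fixed. We define
\begin{equation}\label{w10}
\mathcal Q=\vt_B\limsup_{T\to\infty}\av{J},\qquad
\Nu=\mathcal Q\Big/\Big(\lambda\int_{\vt_U}^{\vt_B}\kappa(\tau)\,\D\tau\Big).
\end{equation}
The denominator is the flux of pure conduction, and is comparable to $\lambda\ep$.

To see the meaning of $\mathcal Q$, consider a classical solution. By conservation of energy, the mean heat fluxes through the two plates agree up to $o(1)$. Let $Q$ be their upper limit. By the entropy balance, the average of $J$ over time and over a horizontal plane is non-decreasing in $z$, up to $o(1)$. On the plates, $J=q_3/\vt$. Hence
\[
Q\le\mathcal Q\le\frac{\vt_B}{\vt_U}\,Q ,
\]
and every upper bound on $\mathcal Q$ is an upper bound on the heat flux through the plates.

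\section{Ballistic energy and the heat flux}
\label{B}

\subsection{Background profiles}

For $0<\delta\le\frac12$ let
\[
\chi(z)=\big(\max\{1-z/\delta,0\}\big)^6,\qquad \psi=-\chi' ,
\]
and let $1_\delta$ be the indicator function of $\{z<\delta\}$. Then $\av\psi=1$, $0\le\psi\lesssim\delta^{-1}1_\delta$ and $0\le-\psi'\lesssim\delta^{-2}1_\delta$. We set
\[
\Sigma=\av{\sigma},\qquad \Phi=\av{\psi J}.
\]
Both are finite for every $T$.

The mass balance with $\xi=z$ gives $\av{\vr w}=o(1)$. Therefore \eqref{w7} and \eqref{w9} imply
\[
\langle\tvt\sigma\rangle\le-\langle J\tvt'\rangle+o(1)
\]
for every admissible $\tvt$. This holds for all $T$, since both averages are continuous in $T$. We make two choices. The profile $\tvt=\vt_U+\ep\chi$ yields
\begin{equation}\label{b1}
\vt_U\Sigma\le\ep\Phi+o(1).
\end{equation}
The profile $\tvt=\vt_B\chi+\vt_Uz$ is also positive and has the correct boundary values. It yields
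\begin{equation}\label{b2}
\vt_U\av J\le\vt_B\Phi+o(1).
\end{equation}
Thus the flux in the thin layer controls both the total entropy production and the Nusselt number.

\begin{Lemma}\label{L1}
Suppose that, for some $\delta$ and some $A,R\ge0$ independent of $T$,
\[
\Phi\le A\sqrt\Sigma+\frac{\vt_U}{2\ep}\Sigma+R+o(1).
\]
Then $\mathcal Q\lesssim\ep A^2+R$.
\end{Lemma}

\begin{proof}
We have $A\sqrt\Sigma\le\frac{\vt_U}{4\ep}\Sigma+\frac{\ep A^2}{\vt_U}$. By \eqref{b1}, it follows that $\Phi\le\frac34\Phi+\frac{\ep A^2}{\vt_U}+R+o(1)$. It remains to apply \eqref{b2}.
\end{proof}

\subsection{Dissipation and conductive flux}

For $\vu\in W^{1,2}_0(\Omega)$, integration by parts gives
\[
\int_\Omega\Big|\Grad\vu+\Grad^t\vu-\frac23\Div\vu\,\mathbb I\Big|^2\dx=\int_\Omega\Big(2|\Grad\vu|^2+\frac23|\Div\vu|^2\Big)\dx .
\]
Since $\mu(\vt)/\vt\ge\underline\mu$, we obtain
\begin{equation}\label{b3}
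\av{|\Grad\vu|^2}\lesssim\frac\Sigma\nu,\qquad \av{|\Grad\Theta|^2}\le\frac\Sigma\lambda .
\end{equation}
Both $\vu$ and $\Theta$ vanish at $z=0$. Poincar\'e's inequality in the vertical variable gives
\begin{equation}\label{b4}
\av{1_\delta|\vu|^2}\lesssim\frac{\delta^2\Sigma}\nu,\qquad \av{1_\delta\Theta^2}\le\frac{\delta^2\Sigma}\lambda ,
\end{equation}
and hence, by the Cauchy--Schwarz inequality,
\begin{equation}\label{b5}
\av{\psi|w|}\lesssim\sqrt{\frac{\delta\Sigma}\nu},\qquad \av{\psi|\Theta||w|}\lesssim\frac{\delta\Sigma}{\sqrt{\nu\lambda}} .
\end{equation}

Let $K=\int_{\vt_B}^\vt\kappa(\tau)\tau^{-1}\,\D\tau$. Then $\Grad K=\sqrt\kappa\,\Grad\Theta$ is integrable, $K=0$ at $z=0$, and $q_3/\vt=-\lambda\partial_zK$. For $\vt\ge\vt_B$ we have $K\ge0$, while $|K|\lesssim|\Theta|$ for $\vt\le\vt_B$. As $\psi'\le0$, only the second region contributes to an upper bound:
\begin{equation}\label{b6}
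\av{\psi\frac{q_3}\vt}=\lambda\av{\psi'K}\lesssim\frac\lambda{\delta^2}\av{1_\delta|\Theta|}\lesssim\sqrt{\frac{\lambda\Sigma}\delta}.
\end{equation}

\subsection{Convective flux}

Assume first that
\begin{equation}\label{b7}
|\vr s|\lesssim1+|\Theta|\qquad\mbox{for } z<\tfrac12 .
\end{equation}
By \eqref{w6}, this follows from \eqref{w5}, because then $\vr|\mathcal S(Z)|\lesssim\vt^{3/2}$. It also follows from a bound $\vr\le\overline\vr$, because \eqref{w2} gives $|Z\mathcal S'(Z)|\lesssim1$, whence $|\mathcal S(Z)|\lesssim1+|\log Z|$.

Combining \eqref{b5}--\eqref{b7}, we get
\begin{equation}\label{b8}
\Phi\le C\Big(\sqrt{\frac\lambda\delta}+\sqrt{\frac\delta\nu}\,\Big)\sqrt\Sigma+C\frac{\delta}{\sqrt{\nu\lambda}}\Sigma
\end{equation}
with a structural constant $C$. Choose
\begin{equation}\label{b9}
\delta=\min\big\{\tfrac12,\ c_0\sqrt{\nu\lambda}\big\},\qquad\mbox{where } 0<c_0\le\tfrac12,\quad Cc_0\le\frac{\underline\vt}{4\overline\vt}.
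\end{equation}
The last term in \eqref{b8} is then at most $\frac{\vt_U}{4\ep}\Sigma$, and $\delta/\nu\le\lambda/\delta$. Lemma \ref{L1} gives
\[
\mathcal Q\lesssim\frac{\ep\lambda}\delta,\qquad\mbox{that is,}\qquad \Nu\lesssim1+\frac1{\sqrt{\nu\lambda}} .
\]

\subsection{General equation of state}

Now assume \eqref{w4} in place of \eqref{b7}, and let $\nu,\lambda\le1$. We introduce
\begin{equation}\label{b10}
\mathcal P=\max\Big\{0,\ \limsup_{T\to\infty}\av{p+\vr w^2-S_{33}+g(1-z)\vr}\Big\},
\end{equation}
which we may suppose finite. For a classical solution, multiplying the vertical momentum equation by $1-z$ shows that the upper limit in \eqref{b10} is the mean normal force per unit area on the lower plate. Thus $\mathcal P$ is the operating pressure of the convection cell.

We have $0\le\mathcal S(Z)\le\mathcal S(1)$ for $Z\ge1$, and $Z|\mathcal S(Z)|\lesssim1$ for $Z\le1$. So $|\vr s|\lesssim1+|\Theta|+\vr$, and \eqref{b8} holds with the additional term $C\av{\psi\vr|w|}$. We keep the choice \eqref{b9}, which now reads $\delta=c_0\sqrt{\nu\lambda}$.

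By \eqref{w2}, $P(Z)/Z^{5/3}$ is decreasing, so $p\ge p_\infty\vr^{5/3}$. As $\av\psi=1$, H\"older's inequality gives
\begin{equation}\label{b11}
\av{\psi\vr|w|}\le\av{\psi\vr^{5/3}}^{\frac3{10}}\av{\psi\vr w^2}^{\frac12}\lesssim\av{\psi(p+\vr w^2)}^{\frac45}.
\end{equation}
The field $(1-z-\chi)\mathbf e_3$ is Lipschitz and vanishes on both plates. After multiplication by a cut-off in time it is admissible in \eqref{w8}, by approximation with bounded gradients. Using \eqref{w7} to remove the cut-off, we find
\[
\av{(\psi-1)(p+\vr w^2-S_{33})}=g\av{(1-z-\chi)\vr}+o(1).
\]
Consequently,
\[
\av{\psi(p+\vr w^2)}\le\mathcal P+\av{\psi|\bS|}+o(1).
\]
By \eqref{b3} and \eqref{b4},
\[
\av{\psi|\bS|}\lesssim\frac\nu\delta\av{1_\delta(1+|\Theta|)|\Grad\vu|}\lesssim\sqrt{\frac{\nu\Sigma}\delta}+\sqrt{\Pra}\,\Sigma\le C(\Pra)(1+\Sigma).
\]
The exponent in \eqref{b11} is less than one. Young's inequality therefore bounds the additional term:
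\[
C\av{\psi\vr|w|}\le\frac{\underline\vt}{4\overline\vt}\Sigma+C(\Pra)(1+\mathcal P)^{\frac45}+o(1).
\]
Lemma \ref{L1} applies with $A^2\lesssim\lambda/\delta\le C(\Pra)$ and $R=C(\Pra)(1+\mathcal P)^{4/5}$. We collect what has been shown.

\begin{Theorem}[Bound on the heat flux]\label{T1}
Let \eqref{w1}--\eqref{w3} hold, and let $(\vr,\vt,\vu)$ be a global weak solution in the sense of Definition \ref{D1}.
\begin{enumerate}
\item[(i)] If the equation of state satisfies \eqref{w5}, or if $\vr\le\overline\vr$ for $z<\frac12$, then
\begin{equation}\label{b12}
\Nu\le C\Big(1+\frac1{\sqrt{\nu\lambda}}\Big)=C\Big(1+\Big(\frac{\Ra}{g\ep}\Big)^{\frac12}\Big)
\end{equation}
with a structural constant $C$.
\item[(ii)] If the equation of state satisfies \eqref{w4} and $\nu,\lambda\le1$, then
\[
\mathcal Q\le C(1+\mathcal P)^{\frac45},\qquad \Nu\le\frac{C}{\ep}\,(1+\mathcal P)^{\frac45}\Big(\frac{\Ra}{g\ep}\Big)^{\frac12},
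\]
where $C$ depends only on $\Pra$ and on structural constants.
\end{enumerate}
\end{Theorem}

\section{Uniformity in the Mach number}
\label{M}

In the Oberbeck--Boussinesq limit, $\ep,g,\nu,\lambda$ all tend to zero proportionally to the Mach number while $\Ra$ stays fixed, cf.\ \cite{BFO}. The bound \eqref{b12} degenerates in this limit. The cause is the first term in \eqref{b5}, which is linear in the velocity. Our aim is to replace it by a quadratic term, so that the layer can be made thicker by the factor $1/\ep$.

In this section we assume
\begin{equation}\label{m1}
0\le\underline\vr\le\vr\le\overline\vr\quad\mbox{for } z<\tfrac12,\qquad\mbox{where } \underline\vr>0\ \mbox{ if } a>0 .
\end{equation}
Vacuum is allowed when $a=0$. Let $\phi(r)=s(r,\vt_B)$. From \eqref{w2}, \eqref{w6} and \eqref{m1},
\begin{equation}\label{m2}
|r\phi'(r)|\lesssim1\quad(r>0,\ r\ge\underline\vr),\qquad |\vr s-\vr\phi(\vr)|\lesssim|\Theta| .
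\end{equation}
In view of \eqref{b5}, it remains to estimate $\av{\psi\vr\phi(\vr)w}$.

\subsection{Cells}

Take $\delta\le\frac12$ such that $\Gamma/\delta$ is an integer. Define
\[
\zeta(\tau)=\frac{(1-|\tau|)^6}{(1-|\tau|)^6+|\tau|^6}\quad\mbox{for }|\tau|\le1,\qquad \zeta(\tau)=0\quad\mbox{otherwise}.
\]
This function is of class $C^1$, its integer translates sum to $1$, and $|\zeta'|\lesssim\zeta^{5/6}$. For $j\in(\mathbb Z/(\Gamma/\delta)\mathbb Z)^2$ put
\[
\omega_j(x)=\zeta\Big(\frac{y_1}\delta-j_1\Big)\zeta\Big(\frac{y_2}\delta-j_2\Big)\chi(z),\qquad
B_j=\big(\delta j+(-\delta,\delta)^2\big)\times(0,\delta),
\]
understood periodically. There are $\Gamma^2/\delta^2$ cells $B_j$, and each point lies in at most four of them. Furthermore,
\begin{equation}\label{m3}
\sum_j\Grad\omega_j=-\psi\,\mathbf e_3,\qquad |\Grad\omega_j|\lesssim\delta^{-1}\omega_j^{5/6},
\end{equation}
and $m=\int_\Omega\omega_j\dx$ is a fixed multiple of $\delta^3$. The local mean density and its time derivative are
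\begin{equation}\label{m4}
r_j(t)=\frac1m\int_\Omega\omega_j\vr\dx,\qquad m\,\dot r_j=\int_\Omega\vr\vu\cdot\Grad\omega_j\dx .
\end{equation}

When a single cell is considered we drop the index $j$ and write $\|\cdot\|_q$ for the norm in $L^q(B)$. We set
\[
Y=\|\omega^{1/2}(\vr-r)\|_2,\qquad U=\|\Grad\vu\|_2,\qquad G=\|\Grad\Theta\|_2 .
\]
Since $\vu$ and $\Theta$ vanish on the bottom face of $B$, Sobolev's inequality and scaling give
\begin{equation}\label{m5}
\|\vu\|_q\lesssim\delta^{\frac3q-\frac12}U,\qquad \|\Theta\|_q\lesssim\delta^{\frac3q-\frac12}G,\qquad 2\le q\le6 .
\end{equation}

\subsection{Entropy flux}

We show that only oscillations of the density within a cell can transport entropy. To avoid the singularity of $\phi$ at zero, let $r_j^h=r_j+h$ with $0<h<1$. By \eqref{m3} and \eqref{m4},
\begin{equation}\label{m6}
\int_\Omega\psi\vr\phi(\vr)w\dx=-m\sum_j\phi(r_j^h)\dot r_j-\sum_j\int_{B_j}\vr\big(\phi(\vr)-\phi(r_j^h)\big)\vu\cdot\Grad\omega_j\dx .
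\end{equation}
By \eqref{m2}, $\phi$ is integrable on $(\underline\vr,\overline\vr+1)$. The first sum is therefore the time derivative of a function bounded uniformly in $t$ and $h$.

For the second sum we use the inequality
\[
\vr\Big|\log\frac\vr b\Big|\le|\vr-b|\Big(1+3\Big(\frac{|\vr-b|}b\Big)^{\frac13}\Big),\qquad \vr\ge0,\ b>0 .
\]
For $\vr\le b$ it follows from $\log(b/\vr)\le b/\vr-1$. For $\vr=b(1+\tau)$ with $\tau>0$, it follows from $\log(1+\tau)\le\min\{\tau,3\tau^{1/3}\}$. Hence, by \eqref{m2}, \eqref{m3} and H\"older's inequality,
\[
\int_B\vr\,|\phi(\vr)-\phi(r^h)|\,|\vu|\,|\Grad\omega|\dx
\lesssim\frac1\delta\,\big\|\omega^{\frac12}(\vr-r^h)\big\|_2\,\Big\|1+\Big(\frac{\omega|\vr-r^h|}{r^h}\Big)^{\frac13}\Big\|_3\,\|\vu\|_6 .
\]
As $\int_B\omega|\vr-r^h|\dx\le2mr^h$, the $L^3$ norm is $\lesssim\delta$. We average \eqref{m6} in time and let $h\to0$. With \eqref{m5} and \eqref{b3}, we obtain
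\begin{equation}\label{m7}
\big|\av{\psi\vr\phi(\vr)w}\big|\lesssim\frac1{T\Gamma^2}\sum_j\int_0^TY_jU_j\dt+o(1)\lesssim\mathcal Y\sqrt{\frac\Sigma\nu}+o(1),
\end{equation}
where
\[
\mathcal Y^2=\frac1{T\Gamma^2}\sum_j\int_0^TY_j^2\dt .
\]

\subsection{Pressure}

To estimate $\mathcal Y$, we localize the pressure estimates based on the Bogovskii operator, see Feireisl and Petzeltov\'a \cite{FP}. We need the following facts, see \cite{GHH} and \cite[Theorem 10.11]{FN}. On a bounded Lipschitz domain $B$, there is a linear operator $\mathcal B$, acting on functions $f$ of zero mean, such that
\begin{equation}\label{m8}
\mathcal Bf\in W_0^{1,q}(B;\mathbb R^3),\qquad\Div\mathcal Bf=f,\qquad\|\Grad\mathcal Bf\|_q\le C_q\|f\|_q\quad(1<q<\infty).
\end{equation}
It extends to the functionals $f\in W^{1,2}(B)^*$ that vanish on constants, with
\begin{equation}\label{m9}
\|\mathcal Bf\|_2\le C\sup\big\{|f(\xi)|:\ \|\Grad\xi\|_2\le1\big\}.
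\end{equation}
Both estimates are invariant under dilation, so the constants are the same for all our cells.

Fix a cell and put
\[
f=\omega(\vr-r),\qquad\bfphi=\mathcal Bf .
\]
The function $f$ has zero mean, $|f|\le\overline\vr$, and $\|f\|_2\le Y$. Thus
\begin{equation}\label{m10}
\|\Grad\bfphi\|_2\lesssim\min\{Y,\delta^{\frac32}\},\qquad\|\Grad\bfphi\|_4\lesssim\delta^{\frac34},\qquad\|\bfphi\|_1\lesssim\delta^{\frac52}Y .
\end{equation}
For $\xi\in C^1(\overline B)$, the product $\omega\xi$ is a test function for the mass balance, and
\[
\frac{\D}{\D t}\int_Bf\xi\dx=\int_B\omega\vr\vu\cdot\Grad\xi\dx+\int_B(\vr\vu\cdot\Grad\omega-\omega\dot r)\,\xi\dx .
\]
By \eqref{m4}, the function $\vr\vu\cdot\Grad\omega-\omega\dot r$ has zero mean, and its $L^2$ norm is $\lesssim\delta^{-1}\|\vu\|_2$. Poincar\'e's inequality and \eqref{m9} then give
\begin{equation}\label{m11}
\|\partial_t\bfphi\|_2\lesssim\|\vu\|_2\lesssim\delta U .
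\end{equation}

The field $\bfphi$, extended by zero and multiplied by a cut-off in time, may be used in \eqref{w8}. To see this, shrink its support towards the centre of $B$ by a dilation and mollify in $(t,x)$. Along a subsequence of these approximations:
\begin{itemize}
\item the divergences converge boundedly a.e.;
\item the gradients converge in $L^4(B)$ for a.a.\ $t$, and are bounded there uniformly in $t$;
\item the time derivatives converge in $L^2((0,T)\times B)$.
\end{itemize}
This suffices, since on $(0,T)\times B$ we have $p\in L^1$, $\vr\vu\in L^2$, and $\vr\vu\otimes\vu,\ \bS\in L^1(0,T;L^{4/3}(B))$.

By \eqref{w7}, the integral $\int_B\vr\vu\cdot\bfphi\dx$ is bounded in time. Removing the cut-off, we arrive at
\begin{equation}\label{m12}
\int_0^T\!\!\int_Bpf\dx\dt\le\int_0^T\!\!\int_B\Big[-\vr\vu\cdot\partial_t\bfphi-\vr\vu\otimes\vu:\Grad\bfphi+\bS:\Grad\bfphi+g\vr\varphi_3\Big]\dx\dt+C_*,
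\end{equation}
where $C_*$ may depend on the solution but not on $T$. By \eqref{m5}, \eqref{m10} and \eqref{m11},
\begin{align*}
\int_B\big(|\vr\vu\cdot\partial_t\bfphi|+|\vr\vu\otimes\vu:\Grad\bfphi|\big)\dx&\lesssim\|\vu\|_2^2+\delta^{\frac32}\|\vu\|_4^2\lesssim\delta^2U^2,\\
\int_B|\bS:\Grad\bfphi|\dx&\lesssim\nu U\big(\|\Grad\bfphi\|_2+\|\Theta\|_4\|\Grad\bfphi\|_4\big)\lesssim\nu UY+\nu\delta UG,\\
\int_Bg\vr|\varphi_3|\dx&\lesssim g\delta^{\frac52}Y .
\end{align*}

We turn to the left-hand side of \eqref{m12}. Since $f$ has zero mean,
\[
\int_Bpf\dx=\int_B\omega\big(p(\vr,\vt_B)-p(r,\vt_B)\big)(\vr-r)\dx+\int_B\big(p(\vr,\vt)-p(\vr,\vt_B)\big)f\dx .
\]
The first integral is $\gtrsim Y^2$, because $P'$ has a positive lower bound on compact sets and $p_c$ is non-decreasing. For the second one, \eqref{w2} gives
\[
0<\partial_\vt\big(\vt^{\frac52}P(Z)\big)=\frac32\vt^{\frac32}\Big(\frac53P(Z)-P'(Z)Z\Big)\lesssim\vr\qquad(\vr>0).
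\]
With \eqref{w6}, this shows that $|p(\vr,\vt)-p(\vr,\vt_B)|\lesssim|\Theta|+\Theta^2$. The modulus of the second integral is therefore $\lesssim\delta GY+\delta^2G^2$.

We insert these bounds in \eqref{m12} and absorb the terms containing $Y$ by Young's inequality:
\[
\int_0^TY^2\dt\lesssim\int_0^T\big[(\delta^2+\nu^2)U^2+\delta^2G^2+g^2\delta^5\big]\dt+C_* .
\]
Summing over the cells and using \eqref{b3}, we conclude that
\begin{equation}\label{m13}
\mathcal Y^2\lesssim(\delta^2+\nu^2)\frac\Sigma\nu+\delta^2\frac\Sigma\lambda+g^2\delta^3+o(1).
\end{equation}

\subsection{Choice of the layer}

We combine \eqref{b5}, \eqref{b6}, \eqref{m2}, \eqref{m7} and \eqref{m13}. The product of $\sqrt{\Sigma/\nu}$ with a term $o(1)$ is at most $\Sigma+o(1)$. Hence
\begin{equation}\label{m14}
\Phi\le C\Big(\sqrt{\frac\lambda\delta}+g\sqrt{\frac{\delta^3}\nu}\,\Big)\sqrt\Sigma+C\Big(1+\frac\delta\nu+\frac\delta{\sqrt{\nu\lambda}}\Big)\Sigma+o(1)
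\end{equation}
with a structural constant $C$. Fix $c_1>0$ with $6Cc_1\le\underline\vt$, and let
\[
\delta_*=\min\Big\{\frac12,\ \frac{c_1\nu}\ep,\ \frac{c_1\sqrt{\nu\lambda}}\ep,\ \frac{(\nu\lambda)^{1/4}}{g^{1/2}}\Big\},\qquad
\delta=\frac{\Gamma}{\lceil\Gamma/\delta_*\rceil}\in\Big[\frac{\delta_*}2,\delta_*\Big].
\]
If $\ep\le c_1$, the coefficient of $\Sigma$ in \eqref{m14} is at most $3Cc_1/\ep\le\vt_U/(2\ep)$. Moreover, $g^2\delta^3/\nu\le\lambda/\delta$. Lemma \ref{L1} yields $\mathcal Q\lesssim\ep\lambda/\delta$, so $\Nu\lesssim1/\delta_*$. If $\ep>c_1$, the same bound follows from Theorem \ref{T1}\,(i). This completes the proof of the next theorem.

\begin{Theorem}[Uniformity in the Mach number]\label{T2}
Let \eqref{w1}--\eqref{w3} hold, and let $(\vr,\vt,\vu)$ be a global weak solution satisfying \eqref{m1}. Then, with $D=g/\ep$,
\begin{equation}\label{m15}
\Nu\le C\Big[1+\Big(\frac{\Ra}{D}\Big)^{\frac12}+\Big(\frac{\Ra}{D\,\Pra}\Big)^{\frac12}+(D\,\Ra)^{\frac14}\Big],
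\end{equation}
where $C$ is structural. In particular, if $D$ stays in a compact subset of $(0,\infty)$ and $\Pra$ is bounded below, then
\[
\Nu\le C\big(1+\Ra^{1/2}\big)
\]
uniformly for $0<\ep\le\overline\vt-\underline\vt$.
\end{Theorem}

\begin{Remark}[Hard-sphere and perfect gases]
If $a=0$ and $p_c$ is a hard-sphere pressure, \eqref{m1} is automatic. Then \eqref{m15} is an {\it a priori} bound for all solutions in the class of Definition \ref{D1}. We do not address existence for that equation of state. For the perfect gas, the constant depends on the solution only through an upper bound on $\vr$ near the hot plate. If $\vt$ is bounded above as well, then $\mu,\eta,\kappa$ can be modified beyond that bound, so constant transport coefficients are covered too.
\end{Remark}

\section{Optimality}
\label{O}

Let $a>0$ and $\nu=\lambda$. We look for a steady solution with $\vr\equiv0$, $\vu=w(z)\mathbf e_3$ and $\vt=\vt(z)$. By \eqref{w1}, such a flow consists of radiation alone: $p=\frac a3\vt^4$ and $\vr e=a\vt^4$.

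The momentum equation says that $p-S_{33}$ is constant, and we take this constant to be $a/3$. The energy equation then integrates to $a(\vt^4+\frac13)w+q_3=F$. In the variable $z/\nu$, we obtain the autonomous system
\begin{equation}\label{o1}
\Big(\frac43\mu(\vt)+\eta(\vt)\Big)\dot w=\frac a3(\vt^4-1),\qquad
\kappa(\vt)\,\dot\vt=a\Big(\vt^4+\frac13\Big)w-F .
\end{equation}
For $F>0$, its only equilibrium is $\vt=1$, $w=w_*\equiv3F/(4a)$.

Consider the orbit through $\vt=1$, $w=w_0\in(0,w_*)$, and follow it in both directions as long as $w\ge0$ and $\underline\vt\le\vt\le\overline\vt$. On the half-line $\{\vt=1,\ w<w_*\}$ we have $\dot\vt<0$. Hence $\vt<1$ on the forward branch and $\vt>1$ on the backward branch. On each branch, $w$ decreases strictly as we move away from the starting point. In particular $0\le w\le w_*$, so $|\dot\vt|\lesssim F$ and
\[
|(\vt-1)\dot\vt|\lesssim F|\vt-1|\lesssim F|\dot w| .
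\]
Integration gives $|\vt-1|^2\lesssim Fw_*\lesssim F^2$. For small $F$, the orbit therefore stays strictly between $\underline\vt$ and $\overline\vt$.

Both branches reach $w=0$ in finite time. Otherwise one of them would have a non-empty invariant limit set on which $w$ equals a constant not exceeding $w_0$. By \eqref{o1}, this set would be the equilibrium, contradicting $w_0<w_*$.

Let $\ell(w_0)$ be the time between the two zeros of $w$. It is continuous in $w_0$, since $\dot w\ne0$ at both zeros. It tends to infinity as $w_0\to w_*$, by continuous dependence on the initial point. Hence every sufficiently small $\nu$ equals $1/\ell(w_0)$ for some $w_0$. For this $\nu$, the orbit defines a classical solution of \eqref{i1}--\eqref{i3} with
\[
\vt_U<1<\vt_B,\qquad \ep\lesssim F .
\]
It satisfies $J'=\sigma\ge0$ and $J(0)=F/\vt_B$, so $\mathcal Q\ge F$ and $\Nu\gtrsim F/(\nu\ep)\gtrsim1/\nu$. Finally, Theorem \ref{T1}\,(i) gives $F\le\mathcal Q\lesssim\ep$ for $\nu\le1$. We have arrived at the following statement.

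\begin{Theorem}[Optimality]\label{T3}
Let \eqref{w1}--\eqref{w3} hold with $a>0$. There are structural constants $F_0,C>0$ with the following property. For every $F\in(0,F_0)$ and all sufficiently small $\nu=\lambda$, there exist plate temperatures with $F/C\le\ep\le CF$ and a steady classical solution with $\vr\equiv0$ such that, for every $g$,
\[
\Nu\ge\frac1{C\sqrt{\nu\lambda}} .
\]
Thus \eqref{b12} is sharp among bounds that are independent of the total mass. Taking $g=\ep$ and $F$ small shows also that, for $a>0$, the lower bound on the density in Theorem \ref{T2} cannot simply be dropped.
\end{Theorem}

\end{document}
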